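\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Hypersurfaces without umbilical points are dense]{Compact strictly pseudoconvex hypersurfaces in $\bC^2$ without umbilical points are $C^{5,\alpha}$-dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our main result is this: {\it The boundary of every smoothly bounded strictly pseudoconvex domain in $\bC^2$ is a $C^{5,\alpha}$-limit, for each $\alpha<1$, of real-algebraic hypersurfaces without umbilical points.} The statement fails in $C^6$, and we determine which hypersurfaces are $C^6$-limits. We also prove a parametric $h$-principle for hypersurfaces without umbilical points in any complex surface, show that homology is the only restriction on the link type of a generic umbilical locus, and realize every closed subset of the sphere as an umbilical locus.
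\end{abstract}

\maketitle

\section{Introduction}

In 1974, S.-S. Chern and J. K. Moser \cite{CM74} asked whether a compact strictly pseudoconvex hypersurface in $\bC^2$ can be free of (CR) umbilical points. Examples are now known, and so the problem becomes:
\smallskip

{\it Which bounded strictly pseudoconvex domains $D\subset\bC^2$ can be deformed so that the boundary loses all its umbilical points, and how small can the deformation be?}
\smallskip

The umbilical points of a strictly pseudoconvex hypersurface $M$ in a complex surface are the zeros of E. Cartan's 6th order tensor $Q_M$, a section of a complex line bundle $E$ with $E|_M\cong (T^{1,0}M)^{\otimes2}$. They are present on real ellipsoids, by X. Huang and S. Ji \cite{HJ07}, on boundaries of complete circular domains, by P. Ebenfelt and D. N. Son \cite{ES17}, and on generic almost circular perturbations of the sphere, by Ebenfelt and D. Zaitsev \cite{EZ19}. The first compact hypersurfaces in $\bC^2$ without such points, the $3$-tori $(\log|z|)^2+(\log|w|)^2=\eps^2$, were found by Ebenfelt, Son, and Zaitsev \cite{ESZ18}, who asked for an example bounding a ball. This was very recently supplied by Z. Wang and C. Yue \cite{WY26}, whose examples are real-algebraic and arbitrarily $C^\infty$-close to the unit sphere. Both constructions rely on the symmetries of a particular hypersurface.

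We show here that every domain can be so deformed. Throughout, hypersurfaces are smooth, connected and without boundary, and closeness to $M$ is measured by writing a hypersurface as a graph over $M$.

\begin{theorem}\label{T:main}
Let $D\subset\bC^2$ be any bounded strictly pseudoconvex domain with smooth boundary $M$, and let $0<\alpha<1$. There are bounded strictly pseudoconvex domains $D'$, with $\overline{D'}$ diffeomorphic to $\overline D$, whose boundaries are smooth, real-algebraic, arbitrarily $C^{5,\alpha}$-close to $M$, and without umbilical points. The statement becomes false if $C^{5,\alpha}$ is replaced by $C^6$.
\end{theorem}

Next, let $M$ be a compact strictly pseudoconvex hypersurface in an arbitrary complex surface $\Omega$. At the critical regularity, the obvious obstruction is the only one.

\begin{theorem}\label{T:C6}
$M$ is a $C^6$-limit of hypersurfaces without umbilical points if and only if $Q_M$ is a uniform limit of nowhere vanishing continuous sections of $E|_M$.
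\end{theorem}

If the Cartan tensor is transverse to the zero section, we call the umbilical locus {\it nondegenerate}. It is then an oriented link, $M$ being oriented by its contact structure.

\begin{theorem}\label{T:links}
Let $\Gamma\subset M$ be an oriented link, possibly empty, and let $0<\alpha<1$. Then $M$ is a $C^{5,\alpha}$-limit of hypersurfaces whose umbilical loci are nondegenerate and project to oriented links isotopic to $\Gamma$ if and only if $[\Gamma]$ is Poincar\'e dual to $2c_1(T^{1,0}M)\in H^2(M;\bZ)$. In particular, the umbilical points can be removed if and only if $2c_1(T^{1,0}M)=0$.
\end{theorem}

The hypersurfaces without umbilical points can also be classified up to deformation. Let $\cE$ be the space of embeddings $\iota\colon M\to\Omega$ with strictly pseudoconvex image, and $\cE_0$ the subspace where the image has no umbilical points. Let $\cF$ be the space of pairs $(\iota,\sigma)$, where $\iota\in\cE$ and $\sigma$ is a nowhere vanishing smooth section of $\iota^*E$. All three carry the $C^\infty$ topology. We write $Q_\iota$ for the Cartan tensor of $\iota(M)$, normalized as in Section \ref{S:families}.

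\begin{theorem}\label{T:h}
The map $\cE_0\to\cF$, $\iota\mapsto(\iota,Q_\iota)$, is a weak homotopy equivalence.
\end{theorem}

Finally, near the sphere there is no restriction at all on the umbilical locus. The case $M=S^3$, $K=\emptyset$ of the next result is due to Wang and Yue.

\begin{theorem}\label{T:closed}
Let $M$ be the unit sphere in $\bC^2$ or, more generally, a compact spherical hypersurface in $\Omega$ with $2c_1(T^{1,0}M)=0$. Every closed set $K\subset M$ is exactly the umbilical locus of hypersurfaces arbitrarily $C^\infty$-close to $M$.
\end{theorem}

\begin{remark} Two consequences for $\Omega=\bC^2$, where $E$ is trivial, are worth recording.
\begin{itemize}
\item[(a)] The absence of umbilical points imposes no condition on the diffeomorphism type of $\overline D$. Moreover, every link type in $S^3$ occurs as the nondegenerate umbilical locus of a strongly convex hypersurface.
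\item[(b)] We have $\cF=\cE\times C^\infty(M,\bC\setminus\{0\})$. Hence the path components of $\cE_0$ inside a given component of $\cE$ are in bijection with $H^1(M;\bZ)$. There is exactly one for the sphere, and there are infinitely many for the tori of \cite{ESZ18}.
\end{itemize}
\end{remark}

The proofs add a rapid oscillation to $M$, in the spirit of convex integration \cite{Gromov86}. An oscillation in one direction, however, moves the Cartan tensor only along a real line, which the origin may disconnect, so the theorem on ample relations does not apply. The way around this comes from the smooth counterexamples to the Carath\'eodory conjecture announced by L. Alp\"oge \cite{Alpoge26}, who credits J.-P. Smith, and simplified by N. Ando and M. Umehara \cite{AU26}. These use a doubly periodic function $F$ such that the imaginary part of $F_{\bar z\bar z}$ is a product of two cosines, while the real part has a fixed sign where that product vanishes. Wang and Yue found a periodic function for which $\partial_z^2\partial_{\bar z}^4F$ omits a ray, and used the omitted ray to superimpose $F$ on a background term. We borrow both ideas. On a general hypersurface no global pair of periodic variables is available, and the new point is a way to patch local ones: we use first integrals of two Legendrian line fields as phases, and we {\it multiply} the local imaginary parts.

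Section \ref{S:graph} describes the Cartan tensor as a differential operator. The oscillating functions are built in Section \ref{S:model}, and the theorems are deduced in Section \ref{S:proofs}. Section \ref{S:concluding} contains an application to circle bundles and an open question.

\section{The Cartan tensor of a graph}\label{S:graph}

For a real function $\rho$ with $d\rho\neq0$ and holomorphic coordinates $Z=(z,w)$, put $L:=-\rho_w\partial_z+\rho_z\partial_w$. Let $A_3(\rho)$ be the $5\times5$ matrix with columns $V,\bar LV,\dots,\bar L^4V$, where
\[
V:=\big(\rho_w^3,\ \rho_z\rho_w^2,\ \rho_z^2\rho_w,\ \rho_z^3,\ \rho_{Z^2}(L,L)\big)^t
\]
and $\rho_{Z^2}(L,L)=\rho_{zz}\rho_w^2-2\rho_{zw}\rho_z\rho_w+\rho_{ww}\rho_z^2$. On a strictly pseudoconvex hypersurface $\{\rho=0\}$ the following hold, by \cite[Theorem 2.1, Propositions 3.1 and 4.1]{EZ19}.
\begin{itemize}
\item[(i)] The umbilical points are the zeros of $\det A_3(\rho)$.
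\item[(ii)] The upper left $4\times4$ minor of $A_3(\rho)$ vanishes nowhere.
\item[(iii)] The section
\[
\mathcal A(\rho):=\det A_3(\rho)\,(dz\wedge dw)^{\otimes8}\otimes(d\bar z\wedge d\bar w)^{\otimes10}
\]
of $E:=(\Lambda^{2,0}\Omega)^{\otimes 8}\otimes(\Lambda^{0,2}\Omega)^{\otimes10}$ is independent of the coordinates, and $\mathcal A(c\rho)=c^{25}\mathcal A(\rho)$ for every smooth function $c>0$.
\end{itemize}
We take $Q_M:=\mathcal A(\rho)|_M$, where $\rho$ is a defining function of $M$ with positive Levi form. Since $\partial\rho$ trivializes $T^{1,0}\Omega|_M/T^{1,0}M$, we have $c_1(E|_M)=2c_1(T^{1,0}M)$.

Choose a projection $\pi$ of a neighborhood $U$ of $M$ onto $M$ such that $(\pi,\rho)$ identifies $U$ with the product of $M$ and an interval, and identify $E|_U$ with $\pi^*(E|_M)$. If $u\in C^\infty(M,\bR)$ is $C^2$-small, then the graph
\[
M_u:=\{\rho=u\circ\pi\}
\]
is strictly pseudoconvex. Let $Q(u)$ be the restriction of $\mathcal A(\rho-u\circ\pi)$ to $M_u$, viewed as a section of $E|_M$. Its zeros are the projections of the umbilical points of $M_u$.

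Sixth order derivatives occur in $A_3(\rho)$ only in the lower right entry, through the term $D^6\rho(L,L,\bar L,\bar L,\bar L,\bar L)$. The cofactor of this entry is the minor in (ii). Applying this to $\rho-u\circ\pi$, we obtain in local coordinates on $M$
\begin{equation}\label{E:quasi}
Q(u)=\sum_{|\gamma|=6}q_\gamma(x,j^5u)\,\partial^\gamma u+q_0(x,j^5u),
\end{equation}
with coefficients smooth near the zero jet. The symbol $p(\xi):=\sum_{|\gamma|=6}q_\gamma(x,0)\xi^\gamma$ has the form
\begin{equation}\label{E:symbol}
p(\xi)=\xi(L)^2\,\xi(\bar L)^4\,e,
\end{equation}
where $e$ is a nowhere vanishing local section of $E$.

Only these two properties will be used. Let $N$ be any manifold, $H\subset TN$ a subbundle of real rank two with a complex structure $J$, and $E$ a complex line bundle over $N$. A differential operator $Q$ from real functions to sections of $E$ will be said to be of {\it Cartan type} if it satisfies \eqref{E:quasi} and \eqref{E:symbol}, with $L$ a local frame of $H^{1,0}$. The computation above, with $\rho-u_0\circ\pi$ in place of $\rho$, proves:

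\begin{proposition}\label{P:type}
If $u_0\in C^\infty(M,\bR)$ is $C^2$-small, then $u\mapsto Q(u_0+u)$ is of Cartan type, $H$ being the projection to $M$ of the complex tangent bundle of $M_{u_0}$.
\end{proposition}

\section{The oscillating model}\label{S:model}

Consider an operator of Cartan type on $N$. Give $N$ a Riemannian metric for which $J$ is an isometry of $H$, and norm $E$ so that $|p(\xi)|=\big|\xi|_H\big|^6$. Let $\sigma$ be a smooth section of $E$ with $|\sigma|=1$. Replacing $L$ by $e^{i\theta}L$ in \eqref{E:symbol} multiplies $e$ by $e^{2i\theta}$. Hence there is locally an orthonormal frame $X$, $Y=JX$ of $H$ such that
\begin{equation}\label{E:adapted}
p(\xi)=(s+it)^2(s^2+t^2)^2\,\sigma,\qquad s:=\xi(X),\quad t:=\xi(Y).
\end{equation}
The frame is unique up to $(X,Y)\mapsto(-X,-Y)$, and this sign affects nothing below.

By the flow box theorem, near any $x_0\in N$ there is a real function $\varphi$ with $Y\varphi=0$ and $d\varphi=\frac32\langle X,\cdot\rangle$ at $x_0$. The same holds with $X$ and $Y$ exchanged. Thus $N$ is covered by open sets, which we call {\it good}, carrying real functions $\varphi,\psi$ with bounded derivatives of every order such that
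\begin{equation}\label{E:good}
Y\varphi=X\psi=0,\qquad |X\varphi|,\ |d\varphi|,\ |Y\psi|,\ |d\psi|\in[\tfrac54,\tfrac74].
\end{equation}

A {\it phase system with $m$ colors} consists of open sets $U_1,\dots,U_m\subset N$, smooth real functions $\varphi_j,\psi_j$ on $U_j$, and smooth functions $\chi_j\colon N\to[0,1]$ with $\supp\chi_j\subset U_j$, such that $\max_j\chi_j=1$ at every point and
\begin{equation}\label{E:phases}
Y\varphi_j=X\psi_j=0,\qquad |X\varphi_j|,\ |d\varphi_j|,\ |Y\psi_j|,\ |d\psi_j|\in[4^j,2\cdot4^j].
\end{equation}
Put $\chi:=(\chi_1,\dots,\chi_m)$. For $\nu=(k,l)$ with $k,l\in\{-1,0,1\}^m$, let
\[
\Phi_\nu:=\sum_j(k_j\varphi_j+l_j\psi_j),\qquad s_\nu:=X\Phi_\nu,\qquad t_\nu:=Y\Phi_\nu.
\]
These are defined on the intersection $U_\nu$ of those $U_j$ for which $(k_j,l_j)\ne(0,0)$. By \eqref{E:phases}, $s_\nu=\sum k_jX\varphi_j$ and $t_\nu=\sum l_jY\psi_j$. Since $4^j-2(4+\dots+4^{j-1})\geq1$, it follows that
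\begin{equation}\label{E:nonres}
1\le|s_\nu|\le4^{m+1}\ \text{ if }k\ne0,\qquad 1\le|t_\nu|\le4^{m+1}\ \text{ if }l\neq0.
\end{equation}
Also $|d\Phi_\nu|\le4^{m+2}$. For $\nu\neq0$ we may therefore define
\begin{equation}\label{E:b}
b_\nu:=\begin{cases}
\big(2s_\nu t_\nu(s_\nu^2+t_\nu^2)^2\big)^{-1},&k\ne0,\ l\ne0,\\
s_\nu^{-6},&l=0,\\
-t_\nu^{-6},&k=0.
\end{cases}
\end{equation}
Then $|b_\nu|\le1$, and \eqref{E:adapted} gives
\begin{equation}\label{E:bp}
b_\nu\,p(d\Phi_\nu)=\begin{cases}
\Big(\dfrac{s_\nu^2-t_\nu^2}{2s_\nu t_\nu}+i\Big)\sigma,&k\ne0,\ l\ne0,\\[2mm]
\sigma,&k=0\text{ or }l=0.
\end{cases}
\end{equation}

Let $F_\nu(\tau,\theta)$ be smooth real functions on $[0,1]^m\times\bR/2\pi\bZ$ such that $F_\nu=0$ whenever $\tau_j=0$ for some $j$ with $(k_j,l_j)\ne(0,0)$. For $\lambda\ge1$ we set
\begin{align}
v_\lambda&:=\lambda^{-6}\sum_{\nu\ne0}b_\nu\,F_\nu(\chi,\lambda\Phi_\nu),\label{E:v}\\
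W_\lambda&:=\sum_{\nu\neq0}(\partial_\theta^6F_\nu)(\chi,\lambda\Phi_\nu)\,b_\nu\,p(d\Phi_\nu).\label{E:W}
\end{align}
The term with index $\nu$ vanishes outside a closed subset of $N$ contained in $U_\nu$, so it extends smoothly by zero. The section $W_\lambda$ collects the terms of $\sum q_\gamma(x,0)\partial^\gamma v_\lambda$ in which each of the six derivatives produces a factor $\lambda$.

\begin{proposition}\label{P:model}
The functions $F_\nu$ can be chosen, depending only on $m$, so that for every phase system with $m$ colors and every $\lambda$,
\begin{equation}\label{E:ray}
\dist\big(W_\lambda,(-\infty,0]\sigma\big)\ge1\quad\text{at each point of }N.
\end{equation}
\end{proposition}

\begin{proof}
For $\tau\in[0,1]$ write
\[
f(\tau,\theta):=1-\tau+\tau\cos\theta=\sum_{n=-1}^1c_n(\tau)e^{in\theta},\qquad c_0=1-\tau,\quad c_{\pm1}=\tau/2.
\]
We first construct a function of mean zero that is large where $f$ is small. Let $T:=4^{m+1}+2m+1$, and let $\beta\colon\bR\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. For $0<\eta\le1/4$, let $\mu(\tau)$ be the mean of $\beta(f(\tau,\theta)/\eta)$ over $\theta$. If $\tau\le1/4$, then $f\ge1/2$, so $\beta(f/\eta)=0$. If $\tau\ge1/4$, the condition $|f|\le2\eta$ confines $\cos\theta$ to an interval of length at most $16\eta$. Hence $\mu\to0$ uniformly as $\eta\to0$. Fix $\eta$ with $T\mu\le1$, and put
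\[
g(\tau,\theta):=T\big(\beta(f(\tau,\theta)/\eta)-\mu(\tau)\big).
\]
Then
\begin{equation}\label{E:g}
g\ge-1\ \text{ everywhere},\qquad g\ge T-1\ \text{ where }|f|\le\eta.
\end{equation}
As $g$ has mean zero in $\theta$, there is a unique periodic $G(\tau,\theta)$ of mean zero with $\partial_\theta^6G=g$. It is smooth and vanishes for $\tau\le1/4$.

For $\tau\in[0,1]^m$ let $c_\nu(\tau):=\prod_jc_{k_j}(\tau_j)c_{l_j}(\tau_j)$. These numbers are nonnegative and their sum is $1$. Define
\[
\eta^{2m}F_\nu(\tau,\theta):=\begin{cases}
-c_\nu(\tau)\cos\theta,&k\ne0,\ l\ne0,\\
G(\tau_j,\theta),&\nu=(e_j,0)\text{ or }\nu=(0,e_j),\\
0,&\text{otherwise},
\end{cases}
\]
where $e_1,\dots,e_m$ is the standard basis. By \eqref{E:bp},
\begin{equation}\label{E:Wsplit}
\eta^{2m}\,\frac{W_\lambda}{\sigma}=r+\sum_{j=1}^m\big(g(\chi_j,\lambda\varphi_j)+g(\chi_j,\lambda\psi_j)\big)+ih,
\end{equation}
where
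\[
r:=\sum_{k\ne0,\,l\ne0}c_\nu(\chi)\frac{s_\nu^2-t_\nu^2}{2s_\nu t_\nu}\cos\lambda\Phi_\nu,\qquad
h:=\sum_{k\ne0,\,l\ne0}c_\nu(\chi)\cos\lambda\Phi_\nu.
\]
From \eqref{E:nonres} we get $|r|\le4^{m+1}$. At every point some $\chi_j$ equals $1$, and so $c_\nu(\chi)=0$ whenever $k=0$ or $l=0$. The sum defining $h$ may thus be taken over all $\nu$, and then it factors:
\[
h=\prod_{j=1}^mf(\chi_j,\lambda\varphi_j)\,f(\chi_j,\lambda\psi_j).
\]
(Outside $U_j$, the $j$th factors here equal $1$ and the $j$th summand in \eqref{E:Wsplit} equals $0$.)

Fix a point of $N$. If all $2m$ factors of $h$ have modulus at least $\eta$, then the imaginary part of $W_\lambda/\sigma$ has modulus at least $1$. Otherwise, by \eqref{E:g}, the real part of \eqref{E:Wsplit} is at least $-4^{m+1}+T-2m=1$. In both cases \eqref{E:ray} holds.
\end{proof}

\section{The perturbed hypersurfaces}\label{S:proofs}

We now pass to the nonlinear operator. The metric on $N$ and the norm on $E$ are as in Section \ref{S:model}, and $\|u\|_{C^k}:=\max_{j\le k}\sup|\nabla^ju|$.

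\begin{proposition}\label{P:key}
Let $Q$ be of Cartan type on an $n$-manifold $N$. Let $\sigma$ be a smooth section of $E$ and $a\ge0$ a smooth function with compact support. Assume that
\[
\sigma\ne0\quad\text{and}\quad|Q(0)-\sigma|\le a/2\qquad\text{on }\supp a.
\]
Then there are smooth real functions $u_\lambda$, supported in $\supp a$, such that for all large $\lambda$
\[
Q(u_\lambda)\notin(-\infty,0]\sigma\quad\text{at each point of }\supp a.
\]
As $\lambda\to\infty$, we have $u_\lambda\to0$ in $C^{5,\alpha}$ for every $\alpha<1$, and $\limsup\|u_\lambda\|_{C^6}\le C_n\max a$, where $C_n$ depends only on $n$.
\end{proposition}

\begin{proof}
We apply Section \ref{S:model} to $\sigma/|\sigma|$ on the open set $\{\sigma\ne0\}$. Triangulate this set so finely that each open star lies in a good set. For $1\le j\le n+1$, let $U_j$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $(j-1)$-simplices. For fixed $j$ these stars are disjoint, and on each of them we put $\varphi_j:=4^j\varphi$, $\psi_j:=4^j\psi$, with $\varphi,\psi$ as in \eqref{E:good}. The $U_j$ cover $\supp a$, so there are $\chi_j\in C_c^\infty(U_j,[0,1])$ with $\max_j\chi_j=1$ near $\supp a$. This gives a phase system with $n+1$ colors on a neighborhood of $\supp a$.

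Let $v_\lambda,W_\lambda$ be given by Proposition \ref{P:model}, and set $u_\lambda:=av_\lambda$. Differentiating \eqref{E:v}, we find $\|u_\lambda\|_{C^5}=O(\lambda^{-1})$ and
\[
\nabla^6u_\lambda=a\sum_\nu b_\nu\,(\partial_\theta^6F_\nu)(\chi,\lambda\Phi_\nu)\,(d\Phi_\nu)^{\otimes6}+O(\lambda^{-1}).
\]
Since $|b_\nu|\le1$ and $|d\Phi_\nu|\le4^{n+3}$, both the last sum and $W_\lambda$ are bounded by a constant $C_n$. This proves the $C^6$ bound, and interpolation gives $\|u_\lambda\|_{C^{5,\alpha}}=O(\lambda^{\alpha-1})$. Substitution in \eqref{E:quasi} yields, uniformly on $\supp a$,
\begin{equation}\label{E:expand}
Q(u_\lambda)=Q(0)+aW_\lambda+O(\lambda^{-1}).
\end{equation}

Write $\ell:=(-\infty,0]\sigma$. Because $\ell-\sigma\subset\ell$, we have $\dist(\sigma+aW_\lambda,\ell)\ge\dist(aW_\lambda,\ell)\ge a$. We also have $\dist(\sigma+aW_\lambda,\ell)\ge|\sigma|-C_na$. Therefore
\[
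\dist\big(Q(0)+aW_\lambda,\ell\big)\ge\max\big\{a/2,\ |\sigma|-(C_n+\tfrac12)a\big\}.
\]
The right side is continuous, independent of $\lambda$, and positive on the compact set $\supp a$. For large $\lambda$ it exceeds the error in \eqref{E:expand}.
\end{proof}

\subsection{Removing umbilical points. Proof of Theorems \ref{T:main} and \ref{T:C6}.}
For $M=\partial D\subset\bC^2$, the bundle $E$ has a nowhere vanishing section $\sigma$. Apply Proposition \ref{P:key} with $N=M$ and a constant $a>2\max|Q(0)-\sigma|$. We obtain functions $u$, arbitrarily small in $C^{5,\alpha}$, such that $M_u$ has no umbilical points. The domain $D_u$ bounded by $M_u$ is strictly pseudoconvex, and the isotopy $M_{tu}$, $0\le t\le1$, shows that $\overline{D_u}$ is diffeomorphic to $\overline D$.

To make the boundary algebraic, let $\rho'$ be a defining function for $D_u$ on all of $\bC^2$, and let $\overline{D_u}\subset\{|Z|<R\}$. Approximate $\rho'$ in $C^6(\{|Z|\le3R\})$ by a real polynomial, and add $(|Z|/2R)^{2k}$ with $k$ large. The resulting polynomial is positive for $|Z|\ge R$ and $C^6$-close to $\rho'$ for $|Z|\le R$. As the absence of umbilical points is a $C^6$-open condition, it defines the required domain $D'$.

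For the last assertion of Theorem \ref{T:main}, apply Theorem \ref{T:links}, proved below, to a knot in $M$. It gives a boundary whose Cartan tensor has a transverse zero. Such a zero has winding number $\pm1$ on a small transversal disk, so zeros persist under uniformly small changes of the tensor, and hence under $C^6$-small changes of the boundary.

In Theorem \ref{T:C6}, necessity holds because $Q(u)\to Q(0)$ uniformly as $u\to0$ in $C^6$. Conversely, given $\eps>0$, the hypothesis provides (after smoothing) a smooth nowhere vanishing $\sigma$ with $|Q(0)-\sigma|\le\eps$. Proposition \ref{P:key} with $a=2\eps$ gives a graph $M_u$ without umbilical points and with $\|u\|_{C^6}\le3C_3\eps$. The constant $C_3$ does not depend on $\sigma$, so we may let $\eps\to0$. \qed

\subsection{Umbilical links. Proof of Theorem \ref{T:links}.}
An oriented link is the zero set of a transverse section of $E|_M$ precisely when it is Poincar\'e dual to $c_1(E|_M)=2c_1(T^{1,0}M)$. This proves necessity. For sufficiency, we may assume after an isotopy that $\Gamma$ is transverse to the contact structure \cite[Theorem 3.3.1]{Geiges08}. Let $\sigma_0$ be a transverse section with oriented zero set $\Gamma$.

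We first adjust the $1$-jet of the Cartan tensor along $\Gamma$. (If $\Gamma=\emptyset$, take $u_0=0$ below.) Choose tubular coordinates $(\zeta,y)\in\bC\times\Gamma$ such that $\partial_\zeta$ spans $T^{1,0}M$ along $\Gamma$. Trivialize $E$ near $\Gamma$ so that $\sum q_\gamma(x,0)\partial^\gamma=\partial_\zeta^2\partial_{\bar\zeta}^4$ for $x\in\Gamma$. For smooth functions $\kappa_0,\kappa_1,\kappa_2\colon\Gamma\to\bC$, put
\[
u':=\re(\kappa_0\zeta^2\bar\zeta^4),\qquad u'':=\re(\kappa_1\zeta^3\bar\zeta^4+\kappa_2\zeta^2\bar\zeta^5).
\]
We have $j^5u'=O(|\zeta|)$, $j^5u''=O(|\zeta|^2)$ and $j^6u''=O(|\zeta|)$. Hence \eqref{E:quasi} gives
\begin{align*}
Q(u')&=Q(0)+24\kappa_0+O(|\zeta|),\\
Q(u'+u'')&=Q(u')+72\kappa_1\zeta+120\kappa_2\bar\zeta+O(|\zeta|^2).
\end{align*}
Choosing first $\kappa_0$ and then $\kappa_1,\kappa_2$, we achieve $Q(u'+u'')=\sigma_0+O(|\zeta|^2)$. Let $u_0:=\beta(|\zeta|/\eps)(u'+u'')$, with $\beta$ the cutoff from Section \ref{S:model}. Then $\|u_0\|_{C^5}=O(\eps)$ and $\|u_0\|_{C^6}=O(1)$, so we can fix $\eps$ with $u_0$ as small in $C^{5,\alpha}$ as desired.

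By transversality, $|Q(u_0)-\sigma_0|\le|\sigma_0|/2$ on a neighborhood of $\Gamma$. Let $0\le\omega\le1$ be a cutoff supported there and equal to $1$ near $\Gamma$. Then $\sigma:=\sigma_0+\omega\,(Q(u_0)-\sigma_0)$ vanishes exactly on $\Gamma$, has the same $1$-jet there as $\sigma_0$, and agrees with $Q(u_0)$ near $\Gamma$. Choose $a\in C_c^\infty(M\setminus\Gamma)$ with $a\ge2|Q(u_0)-\sigma|$ on $M$. By Proposition \ref{P:type}, we may apply Proposition \ref{P:key} to $u\mapsto Q(u_0+u)$. For large $\lambda$, the section $Q(u_0+u_\lambda)$ has no zeros on $\supp a$ and equals $\sigma$ elsewhere. Thus $M_{u_0+u_\lambda}$ is as required. \qed

\subsection{Families. Proof of Theorem \ref{T:h}.}\label{S:families}
Fix a Hermitian metric on $\Omega$ and a connection on $E$. For $\iota\in\cE$, we take $\rho$ to be the signed distance to $\iota(M)$ with positive Levi form, which normalizes $Q_\iota$. We take $\pi$ to be the nearest point projection, and identify the fibers of $E$ by parallel transport along normal geodesics.

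Regard $\cE_0$ as a subspace of $\cF$, and let $B$ be the closed unit ball in $\bR^k$, $k\ge0$. It suffices to deform every map of pairs
\[
(B,\partial B)\to(\cF,\cE_0),\qquad y\mapsto(\iota_y,\sigma_y),
\]
through maps of pairs, to a map into $\cE_0$. After a radial reparametrization, $\sigma_y=Q_{\iota_y}$ on a collar of $\partial B$. All the conditions on $\iota_y$ are open, as is the nonvanishing of $\sigma_y$. We may therefore smooth the family in $y$, retaining $\sigma_y=Q_{\iota_y}$ on a smaller collar by interpolating with a cutoff in $y$.

The operators $Q$ of the hypersurfaces $\iota_y(M)$ now form a single operator of Cartan type on $N:=M\times\operatorname{int}B$. It involves no derivatives in $y$, and $H$ is tangent to the slices $M\times\{y\}$. Since $Q(0)-\sigma$ has compact support in $N$, there is $a\in C_c^\infty(N)$ with $a\ge2|Q(0)-\sigma|$. Proposition \ref{P:key} yields a compactly supported, $C^5$-small function $u$ with $Q(u)\notin(-\infty,0]\sigma$ on $\supp a$. The same holds off $\supp a$, where $Q(u)=\sigma$.

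Deform $\iota_y$ through the graphs of $tu(\cdot,y)$, $0\le t\le1$, which are strictly pseudoconvex, and carry $\sigma_y$ along by parallel transport. Let $(\iota_y',\sigma_y')$ be the result. By (iii) in Section \ref{S:graph}, $Q_{\iota'_y}$ is a positive multiple of $Q(u)(\cdot,y)$. Hence the segment from $\sigma'_y$ to $Q_{\iota'_y}$ misses the zero section, and moving along it brings the family into $\cE_0$. Both deformations are stationary near $\partial B$. \qed

\subsection{Closed sets. Proof of Theorem \ref{T:closed}.}
Here $Q(0)=0$, and $E|_M$ has a smooth section $\sigma$ with $|\sigma|=1$. Let $P$ be the linearization of $Q$ at $0$; its principal symbol is $p$. For a fixed smooth $u$ and small $\eps>0$, Taylor's formula gives the pointwise bound
\[
|Q(\eps u)-\eps Pu|\le C\eps^2|j^6u|^2.
\]
It is therefore enough to find $u\in C^\infty(M,\bR)$, vanishing to infinite order on $K$, such that
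\begin{equation}\label{E:goal}
Pu\ne0\quad\text{and}\quad|j^6u|^2\le C|Pu|\qquad\text{on }N:=M\setminus K.
\end{equation}
Indeed, the umbilical locus of $M_{\eps u}$ is then $K$ for all small $\eps>0$. If $K=M$, take $u=0$. If $K=\emptyset$, take $u=v_\lambda$ with $\lambda$ large, for the phase system in the proof of Proposition \ref{P:key}; then $Pu=W_\lambda+O(\lambda^{-1})$. In the remaining case we let the frequency blow up and the amplitude decay near $K$, as is done at a single point in \cite{Alpoge26,AU26}.

Let $d$ be a regularized distance to $K$ \cite[Chapter VI, Theorem 2]{Stein70}: it is smooth on $N$, comparable to $\dist(\cdot,K)$, and $|\nabla^kd|\le C_kd^{1-k}$. Cover $M$ by finitely many good sets. Put $\delta:=cd^2$ on $N$ and $\delta:=0$ on $K$. We take $c>0$ so small that $\delta$ is $\frac1{100}$-Lipschitz and every ball $B(x,2\delta(x))$, $x\in N$, is a normal coordinate ball inside one of the good sets. On this ball $0.98\le\delta/\delta(x)\le1.02$, so the ball lies in $N$.

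Choose a maximal family of points $x_i\in N$ such that the balls $B(x_i,\delta_i/4)$, $\delta_i:=\delta(x_i)$, are disjoint. The balls $B(x_i,\delta_i)$ then cover $N$. If two of the balls $B_i:=B(x_i,2\delta_i)$ meet, their radii are comparable. By volume comparison there is thus an $m$ such that each $B_i$ meets fewer than $m$ others. Color the $B_i$ successively with $m$ colors so that balls of the same color are disjoint, and let $U_j$ be the union of those of color $j$. On $B_i\subset U_j$ put
\[
\varphi_j:=4^j\varphi/\delta_i,\qquad\psi_j:=4^j\psi/\delta_i,
\]
where $\varphi,\psi$ belong to a good set containing $B_i$. Let $\chi_j|_{B_i}$ be a rescaled bump function, equal to $1$ on $B(x_i,\delta_i)$ and supported in $B(x_i,3\delta_i/2)$.

Multiply the metric on $N$ by $\delta^{-2}$ and the operator $P$ by $\delta^6$. The frame in \eqref{E:adapted} becomes $\delta X,\delta Y$, and by \eqref{E:good} our data form a phase system with $m$ colors. Let $b_\nu,v_\lambda,W_\lambda$ be the corresponding objects, and set
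\[
u:=Av_\lambda,\qquad A:=e^{-1/d}.
\]
In the original metric we have, for $k\ge1$ and uniformly on $N$,
\[
|\nabla^k\delta|\le C_k\delta^{1-k},\qquad|\nabla^kA|\le C_kA\delta^{-k},
\]
\[
|\nabla^k\chi_j|+|\nabla^k\Phi_\nu|+|\nabla^kb_\nu|\le C_k\delta^{-k}.
\]
The first two bounds follow from $|\nabla^kd^2|\le C_kd^{2-k}$ and $|\nabla^kd^{-1}|\le C_kd^{-1-k}$, since $d$ is bounded. Those for $\chi_j$ and $\Phi_\nu$ hold by construction. For $b_\nu$, note that $1/b_\nu$ has modulus at least $1$ and is a polynomial in the bounded functions $\delta X\Phi_\nu$ and $\delta Y\Phi_\nu$, whose $k$th derivatives are $O(\delta^{-k})$.

When $P$ is applied to $Av_\lambda$, every term other than $\delta^{-6}AW_\lambda$ gains at most five factors $\lambda$ from differentiation. The Leibniz and chain rules therefore give
\[
|\delta^6Pu-AW_\lambda|\le CA/\lambda,\qquad|\nabla^ku|\le C_{k,\lambda}A\delta^{-k}\quad(k\ge0),
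\]
with $C$ independent of $\lambda$. Fix $\lambda\ge\max\{1,2C\}$. By \eqref{E:ray}, $|Pu|\ge\frac12A\delta^{-6}>0$. For each $k$, the function $A\delta^{-k}$ tends to zero at $K$ faster than any power of $d$. Hence $u$ extends smoothly to $M$ and vanishes to infinite order on $K$. Finally, $|j^6u|^2\le C'(A\delta^{-6})^2\le C''A\delta^{-6}$, which proves \eqref{E:goal}. \qed

\section{Concluding remarks}\label{S:concluding}

By \cite[Theorem 1.3]{ES17}, a compact strictly pseudoconvex CR $3$-manifold with a free transverse CR circle action has umbilical points, provided that the quotient surface is not a torus. This proviso cannot be dropped, for any conformal structure on the torus. Indeed, let $M$ be the unit circle bundle of a negatively curved Hermitian holomorphic line bundle over an elliptic curve $\Sigma$, and make the choices in Section \ref{S:graph} invariant under the circle action. On invariant functions, $Q$ descends to an operator of Cartan type on $\Sigma$ with $H=T\Sigma$. Its target bundle is trivial, by \eqref{E:symbol} and the triviality of $T^{1,0}\Sigma$. Proposition \ref{P:key}, with $a$ a large constant, now gives an invariant hypersurface $M_u$ without umbilical points.

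Theorems \ref{T:C6} and \ref{T:links} identify the closure of the set of hypersurfaces without umbilical points in $C^6$ and below. In finer topologies we have treated only spherical hypersurfaces. If $M$ lies in the $C^\infty$-closure, then $Q_M$ is a $C^\infty$-limit of nowhere vanishing sections, and {\it we do not know whether the converse holds}. Our construction does not decide this, because it does not control the seventh derivatives of $u_\lambda$.

\end{document}
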